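# Large-Data Well-Posedness of the Compressible Boundary Layer Equations and Optimality of the Gevrey Index 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the non-isentropic compressible boundary layer equations are locally well-posed for data of any size and positive temperature that are Gevrey-2 in the tangential variables and $H^2$ in the normal variable. The result holds in every dimension, with polynomial weights, and for temperature-dependent viscosity and conductivity. We also show that the index 2 cannot be raised: near certain shear flows, perturbations of frequency $k$ grow like $e^{ct\sqrt k}$ on a time interval independent of $k$. As a by-product, the linearized Prandtl equation is ill-posed in every Gevrey class of order larger than 2.

**Contents.** 1 Introduction · 2 Preliminaries · 3 A priori estimates · 4 Proof of the well-posedness result · 5 Proof of the optimality result · A Proof of Lemma 5.4

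## 1 Introduction

We consider the boundary layer of a viscous, heat-conducting gas along an insulated wall. For $t>0$, $y>0$ and $x\in\mathbb X$, where $\mathbb X=\mathbb R^d$ or $\mathbb T^d$, it is governed by

$$
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+v\partial_yu=\Theta\,\partial_y(\mu\partial_yu),\\
&\partial_t\theta+u\cdot\nabla\theta+v\partial_y\theta=\Theta\,\partial_y(\kappa\partial_y\theta)+\Theta\mu|\partial_yu|^2,\\
&\operatorname{div}u+\partial_yv=\partial_y(\kappa\partial_y\theta)+\mu|\partial_yu|^2,\\
&(u,v,\partial_y\theta)|_{y=0}=0,\qquad \lim_{y\to\infty}(u,\theta)=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{aligned}\right.\tag{1.1}
$$

Here $u\in\mathbb R^d$ and $v$ are the tangential and normal velocities, and $\nabla$, $\operatorname{div}$ act in $x$. The temperature is $\Theta=\theta^E+\theta$, with a constant $\theta^E>0$. The viscosity $\mu$ and the conductivity $\kappa$ are positive real-analytic functions of $\Theta\in(0,\infty)$. This includes constants, power laws and Sutherland's law, with any Prandtl number.

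For the incompressible Prandtl equation, the classical theories concern monotone data [13] and analytic data [15]. Gevrey data were treated under structural conditions in [5, 11]. The class Gevrey-2 was reached without such conditions by Dietert and Gérard-Varet [3], and in three dimensions by Li, Masmoudi and Yang [10]. The index 2 is suggested by the instability of Gérard-Varet and Dormy [4]. However, for shear flows that actually solve the equation, and hence depend on time, the strongest Gevrey ill-posedness result we know is that of De Anna and Kortum [2]. They obtain the growth $e^{ct\sqrt k}$ for $t\lesssim k^{-1/4}$, and deduce linear ill-posedness in Gevrey-4.

For compressible isentropic layers we refer to [14] and its references. System (1.1) with $d=1$ and $\mu=\kappa=1$ comes from Liu, Wang and Yang [12], who treated monotone data. The work closest to ours is that of Wang and Zhao [17]. Having earlier treated analytic data, they prove local existence and uniqueness in Gevrey-2 for $d=1$ and $\mu=\kappa=1$. They assume that the data have Gaussian decay and that $\partial_y\theta_0$ is small.

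We remove these restrictions and show that the Gevrey index is sharp. Fix $\ell>\frac12$, write $U=(u,\theta)$, and set

$$
|f|_r=\|e^{r|D_x|^{1/2}}f\|_{L^2(\mathbb X)},\qquad \|f\|_{G^j_r}^2=\sum_{i\le j}\int_0^\infty\langle y\rangle^{2\ell}|\partial_y^if|_r^2\,dy. \tag{1.2}
$$

Let $X_r(T)=L^2(0,T;G^3_r)\cap H^1(0,T;G^1_r)\subset C([0,T];G^2_r)$, with the norm

$$\|U\|_{X_r(T)}=\|U\|_{L^\infty_TG^2_r}+\|U\|_{L^2_TG^3_r}+\|\partial_tU\|_{L^2_TG^1_r}.$$

**Theorem 1.1.** *Let $0<r<\delta$ and $M,\underline\Theta>0$. There are $T,C>0$ with the following property. If*

$$
\|U_0\|_{G^2_\delta}\le M,\qquad \theta^E+\theta_0\ge\underline\Theta,\qquad u_0|_{y=0}=0,\quad\partial_y\theta_0|_{y=0}=0, \tag{1.3}
$$

*then (1.1) has a solution $U\in X_r(T)$ with $\Theta\ge\underline\Theta/2$. It is unique among solutions with $\inf\Theta>0$ that belong to $X_{r'}(T)$ for some $r'>0$. Two solutions with data as in (1.3) satisfy*

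$$
\|U_1-U_2\|_{L^\infty_TG^0_r}+\|U_1-U_2\|_{L^2_TG^1_r}\le C\|U_1(0)-U_2(0)\|_{G^0_\delta}. \tag{1.4}
$$

For the next two results, let $\bar u_0$ be an odd Schwartz function with exactly one critical point in $[0,\infty)$, which is a non-degenerate maximum. Any positive multiple of $ye^{-y^2}$ is an example.

**Theorem 1.2.** *Let $\mathbb X=\mathbb T$, and let $\bar U$ solve (1.1) with data $(\bar u_0,0)$. There are $T_0,c,k_0>0$ and functions $\psi_k\in C_c^\infty(0,\infty)$, supported in a fixed compact set and with $\|\psi_k\|_{H^j}\le C_jk^{j/4}$, such that the solutions $U^{k,\varepsilon}$ with data $(\bar u_0+\varepsilon\psi_k\cos kx,\,0)$ satisfy*

$$
\liminf_{\varepsilon\to0^+}\varepsilon^{-1}\|U^{k,\varepsilon}-\bar U\|_{L^\infty_TG^0_0}\ge ck^{-2}e^{cT\sqrt k}\qquad(k\ge k_0,\ 0<T\le T_0). \tag{1.5}
$$

*Hence, for every $\sigma>2$, no estimate*

$$\|U-\bar U\|_{L^\infty_TG^0_0}\le C\sum_{i\le j}\|\langle y\rangle^\ell e^{\delta|D_x|^{1/\sigma}}\partial_y^i(U_0-\bar U_0)\|_{L^2}$$

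*holds near $\bar U_0$, whatever $T,\delta,j$ are.*

**Corollary 1.3.** *Let $\bar u$ solve the heat equation with data $\bar u_0$. There is a smooth compactly supported datum on $\mathbb T\times\mathbb R_+$, belonging in $x$ to every Gevrey class of order $\sigma>2$, for which the linearized Prandtl problem*

$$
\partial_tu+\bar u\partial_xu-\partial_y\bar u\int_0^y\partial_xu\,dy'=\partial_y^2u,\qquad u|_{y=0}=0, \tag{1.6}
$$

*has no solution with $u\in L^\infty_TL^2$ and $\partial_yu\in L^2_TL^2$, for any $T>0$.*

**Remark 1.1.** The hypotheses of [17], with the compatibility conditions implicit there, imply (1.3). We do not track Gaussian decay. Corollary 1.3 lowers the index 4 of [2] to every $\sigma>2$. The admissible profiles differ: in [2] they are exactly quadratic near one critical point, while here the critical point must be unique. For the nonlinear problem, Theorem 1.2 proves the failure of Lipschitz dependence, in the spirit of Guo and Nguyen [7]. It does not assert non-existence.

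**Remark 1.2.** There are three main difficulties.

(I) For large $\theta$, the diffusion is not a perturbation of one with constant coefficients.

(II) The normal velocity contains $\partial_y\theta$, which couples the two layers at top order.

(III) The approximate unstable modes of [2, 4] are accurate only on time intervals that shrink as $k\to\infty$.

For (I) we use a para-product with a large frequency threshold, which is coercive. For (II) we write $v=w+\kappa\partial_y\theta+I$, where $w=-\int_0^y\operatorname{div}u$ and $I=\int_0^y\mu|\partial_yu|^2$. Then (1.1) reads

$$
\begin{gathered}
\partial_tU+u\cdot\nabla U+w\partial_yU-A(\theta)\partial_y^2U=Q(U),\qquad A=\operatorname{diag}(\Theta\mu\,\mathrm{Id},\ \Theta\kappa),\\
Q(U)=\big((\Theta\mu'-\kappa)\partial_y\theta\,\partial_yu,\ \ (\Theta\kappa'-\kappa)(\partial_y\theta)^2+\Theta\mu|\partial_yu|^2\big)-I\partial_yU .
\end{gathered}\tag{1.7}
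$$

We use the auxiliary functions $\mathcal U,\lambda$ of [10], which go back to [3], in the para-product form of [16], together with the function $\varphi$ of [17]. Unlike [17], we let only $w$ drive $\mathcal U$, and we measure $\mathcal U,\varphi,\lambda$ with $0,\frac14,\frac12$ tangential derivatives. The resulting linear estimate gains one normal derivative with a small constant, so all of $Q$ becomes a perturbation.

For (III) we observe that, around a shear flow, the same auxiliary functions solve an exact system with no nonlocal term. Near the critical point it reduces to two complex harmonic oscillators; a link between this instability and the harmonic oscillator was found in [1]. We propagate the growth by an invariant cone, as in hyperbolic dynamics.

Section 2 contains the spaces and product estimates, and Section 3 the linear estimates. Theorem 1.1 is proved in Section 4, and the other two results in Section 5. Constants may always depend on $d,\ell,\theta^E,\mu,\kappa$ and the fixed Gevrey radii.

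## 2 Preliminaries

### 2.1 Functional spaces

Let $\mathcal G_\rho=\{f:|f|_\rho<\infty\}$. Coefficients are measured in $\mathbb C+\mathcal G_\rho$, with the norm $[a]_\rho=\inf_{c\in\mathbb C}(|c|+|a-c|_\rho)$. For a parameter $K\ge1$, put

$$
\Lambda(\xi)=K+|\xi|,\quad W=\Lambda^se^{\tau\Lambda^{1/2}},\quad |f|_{\tau,s}=\|W(D_x)f\|_{L^2(\mathbb X)},\quad \|f\|_{\tau,s}^2=\int_0^\infty\langle y\rangle^{2\ell}|f|_{\tau,s}^2\,dy .
$$

The index $s$ stays in $[-2,2]$. Different values of $K$ give equivalent norms, and $|\cdot|_{\tau,0}$ is equivalent to $|\cdot|_\tau$. Since $\ell>\frac12$,

$$
\sup_y|f|_{\tau,s}\le C(\|f\|_{\tau,s}+\|\partial_yf\|_{\tau,s}),\qquad \sup_y\Big|\int_0^yf\Big|_{\tau,s}\le C\|f\|_{\tau,s}. \tag{2.1}
$$

The same bounds hold for the norms (1.2).

Fix a smooth even function $0\le\phi\le1$ with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$. Set $J=\phi(D_x/n)$. We call a function *band-limited* if its spectrum in $x$ lies in $\{|\xi|\le2n\}$.

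### 2.2 Para-product estimates

Define

$$\widehat{T_af}(\xi)=\int\chi(\xi-\xi',\xi')\,\hat a(\xi-\xi')\hat f(\xi')\,d\xi',\qquad S_a=JT_aJ,$$

normalized so that $\chi=1$ gives the product $af$. On $\mathbb T^d$ the integral is a sum. We let $0\le\tau\le\bar\tau$ and work in one of two cases:

$$
\text{(P)}\ \ \chi(\zeta,\xi')=\mathbf 1_{\{|\zeta|\le\Lambda(\xi')\}},\ \ \bar\tau<2\rho;\qquad\qquad \text{(F)}\ \ \chi=1,\ \ \bar\tau<\rho. \tag{2.2}
$$

In both cases $T_af$ and $S_af$ obey the Leibniz rule in $t,x,y$.

**Lemma 2.1.** *The following hold with constants independent of $K,n,\tau$.*

*(i) $|T_af|_{\tau,s}\le C[a]_\rho|f|_{\tau,s}$. In case (P), $af=T_af+T'_fa$, where $T'_f$ annihilates constants and $|T'_fa|_{\tau,s}\le C[f]_\rho|a|_{\tau,s}$.*

*(ii) If $n\ge K$, then $|[S_a,S_b]f|_{\tau,s}\le C[a]_\rho[b]_\rho|f|_{\tau,s-1}$.*

*(iii) $WT_aW^{-1}=a+E$, where $\|\Lambda^jE\Lambda^{1/2-j}\|_{L^2\to L^2}\le C[a]_\rho$ for $|j|\le1$.*

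*Proof.* Put $\zeta=\xi-\xi'$. The ratio $\Lambda(\xi)/\Lambda(\xi')$ and its inverse are at most $1+|\zeta|$, and

$$\Lambda(\xi)^{1/2}-\Lambda(\xi')^{1/2}\le\min\big\{|\zeta|^{1/2},\ \tfrac12|\zeta|\Lambda(\xi')^{-1/2}\big\}.$$

So on the support of $\chi$ we have $W(\xi)/W(\xi')\le C\langle\zeta\rangle^{|s|}e^{\rho'|\zeta|^{1/2}}$. Here $\rho'=\bar\tau/2$ in case (P) and $\rho'=\bar\tau$ in case (F), so $\rho'<\rho$. For every $N$,

$$\int\langle\zeta\rangle^Ne^{\rho'|\zeta|^{1/2}}|\hat a|\le C_N[a]_\rho .$$

Young's inequality gives the bound for $T_a$. On the support of $1-\chi$ we have $|\xi'|\le\Lambda(\zeta)$, so the same argument bounds $T'_f$.

For (iii), note that $|\log(W(\xi)/W(\xi'))|\le C\langle\zeta\rangle^2\Lambda(\xi')^{-1/2}$, and that $1\le|\zeta|^{1/2}\Lambda(\xi')^{-1/2}$ where $\chi=0$. The kernel of $E$ is therefore at most $C\langle\zeta\rangle^Ne^{\rho'|\zeta|^{1/2}}|\hat a(\zeta)|\Lambda(\xi')^{-1/2}$, which proves (iii).

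For (ii), write

$$[S_a,S_b]=J\big(J^2[T_a,T_b]+[T_a,J^2]T_b-[T_b,J^2]T_a\big)J.$$

For $n\ge K$ we have $|\phi^2(\xi/n)-\phi^2(\xi'/n)|\le C\langle\zeta\rangle^2/\Lambda(\xi')$, so the last two terms gain one derivative. Let $\zeta_1,\zeta_2$ be the frequencies of $a,b$. If $|\zeta_1|+|\zeta_2|\le\Lambda(\xi')$, all the cutoffs in $T_aT_b$ and $T_bT_a$ equal 1, and the two kernels cancel. Elsewhere we insert the factor $(|\zeta_1|+|\zeta_2|)/\Lambda(\xi')\ge1$ and estimate each product as in (i). ∎

For real $a$, part (iii) and an integration by parts in $x$ give

$$|\operatorname{Re}\langle S_a\partial_jf,f\rangle_{\tau,s}|\le C[a]_\rho|f|^2_{\tau,s+1/4}. \tag{2.3}$$

If $a\ge0$, part (iii) also gives

$$\operatorname{Re}\langle S_af,f\rangle_{\tau,s}\ge-CK^{-1/2}[a]_\rho|f|_{\tau,s}^2. \tag{2.4}$$

By (i), for $\bar\tau<2\rho$ and any constant $c$,

$$|af|_{\tau,s}\le C\big([a]_\rho|f|_{\tau,s}+[f]_\rho|a-c|_{\tau,s}\big). \tag{2.5}$$

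In particular $\mathbb C+\mathcal G_\rho$ and $G^1_\rho$ are Banach algebras.

The next lemma is a quantitative Wiener–Lévy theorem; compare [6].

**Lemma 2.2.** *Let $\Phi$ be real-analytic near a compact interval $\mathcal I\ni0$. Let $h$ take values in $\mathcal I$, with $|h|_\rho\le R$. Then $|\Phi(h)-\Phi(0)|_\rho\le C(R)$. If moreover $h$ is band-limited and $\bar\tau<2\rho$, then*

$$|\Phi(h)-\Phi(0)|_{\tau,s}\le C(R,K)|h|_{\tau,s},$$

*uniformly in $n$.*

*Proof.* By Cauchy's formula it suffices to estimate $g=(z-h)^{-1}-z^{-1}$, for $z$ on a contour around $\mathcal I$. In case (P) we have $(z-T_h)g=h/z+T'_gh$. Take $K=K(R)$ large. By Lemma 2.1 (iii), $z-T_h$ is bounded below. Hence, if $|g|_{\tau,s}<\infty$ and $\bar\tau/2<\rho_1\le\rho$,

$$|g|_{\tau,s}\le C(R)(1+|g|_{\rho_1})|h|_{\tau,s}. \tag{2.6}$$

Choose $\tau=\bar\tau=\rho$, $s=0$ and $\rho_1=3\rho/4$. Since $|g|_{\rho_1}\le|g|_\rho^{3/4}|g|_0^{1/4}$ and $|g|_0\le C|h|_0$, we obtain $|g|_\rho\le C(R)$ whenever $g\in\mathcal G_\rho$.

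Apply this to $\vartheta h$ with $0\le\vartheta\le1$. The set of $\vartheta$ for which $z-\vartheta h$ is invertible in $\mathbb C+\mathcal G_\rho$ is open and contains 0. By the bound it is also closed. This proves the first claim.

For band-limited $h$, the first claim applies at every radius, so $|g|_{\tau,s}<\infty$. Then (2.6) with $\rho_1=\rho$ proves the second claim. ∎

Applying the lemma to $\Phi'$, we also see that $\Phi(h_1)-\Phi(h_2)$ is $h_1-h_2$ times a coefficient bounded by $C(R)$ in $\mathbb C+\mathcal G_\rho$.

## 3 A priori estimates

In §§3.1–3.3 we study a linear system under the following assumption.

**Assumption 3.1.** *We have $T\le1$. The real function $\bar U=(\bar u,\bar\theta)$ satisfies $\|\bar U\|_{X_r(T)}\le R$ and $\partial_y\bar\theta|_{y=0}=0$. The real functions $a,b\ge c_0>0$ satisfy*

$$[a]_r+[b]_r+[\partial_ya]_r+[\partial_yb]_r\le R\quad\text{for all }(t,y).$$

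*One of the two cases in (2.2) holds with some $\rho<r$.*

Since $\rho<r$, tangential derivatives of the coefficients are harmless. As in [17, 19], we let the radius decrease in time:

$$
m(t)=1+\|\bar U(t)\|_{G^3_r}+\|\partial_t\bar U(t)\|_{G^1_r},\qquad \tau(t)=\bar\tau-\gamma\int_0^tm. \tag{3.1}
$$

Note that $\int_0^Tm\le(1+2R)T^{1/2}$. We suppose that $\tau(T)\ge0$ and write $\|f\|_{(s)}=\|f\|_{\tau(t),s}$. Put

$$\mathcal A=c_0+S_{a-c_0},\qquad \mathcal L_a=\partial_t+\sum_jS_{\bar u_j}\partial_j-\mathcal A\partial_y^2,$$

and define $\mathcal B$ and $\mathcal L_b$ in the same way from $b$. The linear system for $V=(V_u,V_\theta)$ is

$$
\left\{\begin{aligned}
&\mathcal L_aV_u-S_{\partial_y\bar u}\int_0^y\operatorname{div}V_u=F_u,\qquad \mathcal L_bV_\theta-S_{\partial_y\bar\theta}\int_0^y\operatorname{div}V_u=F_\theta,\\
&(V_u,\partial_yV_\theta)|_{y=0}=0 .
\end{aligned}\right.\tag{3.2}
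$$

**Proposition 3.2.** *There are $K,\gamma_0,C$, depending only on $R$ and $c_0$, such that for $n\ge K$ and $\gamma\ge\gamma_0$ every band-limited solution $V\in X_r(T)$ of (3.2) satisfies*

$$
\sup_{t\le T}\|V\|_{(0)}^2+\int_0^T\big(\|\partial_yV\|_{(1/4)}^2+m\|V\|_{(1/4)}^2\big)dt\le C\|V(0)\|_{(1/2)}^2+\frac C\gamma\int_0^T\frac{\|F\|_{(1/4)}^2}{m}\,dt. \tag{3.3}
$$

In our applications the source will satisfy

$$\|F\|_{(1/4)}\le C_1\big(\|\partial_yV\|_{(1/4)}+m\|V\|_{(1/4)}\big). \tag{3.4}$$

Since $m\ge1$, the last term of (3.3) is then absorbed by the left side once $\gamma\ge4CC_1^2$. No smallness of $C_1$ is needed.

Using (2.4), we fix $K$ so that

$$\operatorname{Re}\langle\mathcal Af,f\rangle_{\tau,s}\ge\tfrac{c_0}2|f|_{\tau,s}^2,\qquad \operatorname{Re}\langle\mathcal Bf,f\rangle_{\tau,s}\ge\tfrac{c_0}2|f|_{\tau,s}^2. \tag{3.5}$$

**Lemma 3.3.** *Let $f\in L^2_TG^2_r\cap H^1_TG^0_r$ be band-limited, with $f=0$ or $\partial_yf=0$ at $y=0$. Then*

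$$
\frac12\frac d{dt}\|f\|_{(s)}^2+(\gamma m-C)\|f\|_{(s+1/4)}^2+\frac{c_0}4\|\partial_yf\|_{(s)}^2\le\|\mathcal L_af\|_{(s-1/4)}\|f\|_{(s+1/4)} .
$$

*The same holds with $\mathcal L_b$.*

*Proof.* Pair $\mathcal L_af$ with $f$. The time derivative of the multiplier gives the term with $\gamma m$, and (2.3) bounds the transport term. Integrating the diffusion term by parts produces no boundary term, and (3.5) applies. The terms in which $\partial_y$ falls on $a$ or on $\langle y\rangle^{2\ell}$ are at most $C\|\partial_yf\|_{(s)}\|f\|_{(s)}$. ∎

### 3.1 Estimate on $\mathcal U$

Write $\eta=\int_0^y\mathcal U$, and define $\mathcal U$ by

$$
\mathcal L_a\mathcal U-S_{\partial_ya}\partial_y\mathcal U+S_{\partial_y\bar u}\cdot\nabla\eta=\operatorname{div}V_u,\qquad \partial_y\mathcal U|_{y=0}=0,\quad\mathcal U|_{t=0}=0. \tag{3.6}
$$

All tangential operators are bounded on band-limited functions. By (3.5) and (2.1), this is therefore a linear uniformly parabolic problem in $y$ with values in a Hilbert space. It has a unique band-limited solution in $L^2_TG^2_r\cap H^1_TG^0_r$. Integrating (3.6) from $y=0$ gives

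$$\mathcal L_a\eta=\int_0^y\operatorname{div}V_u. \tag{3.7}$$

Now set

$$\lambda=V_u-S_{\partial_y\bar u}\eta,\qquad\varphi=V_\theta-S_{\partial_y\bar\theta}\eta. \tag{3.8}$$

**Lemma 3.4.** $\|\mathcal L_a\mathcal U\|_{(-1/4)}\le C\big(\|\lambda\|_{(3/4)}+\|\mathcal U\|_{(0)}+\|\partial_y\mathcal U\|_{(0)}\big)$.

*Proof.* By the Leibniz rule,

$$\operatorname{div}V_u=\operatorname{div}\lambda+S_{\partial_y\bar u}\cdot\nabla\eta+S_{\operatorname{div}\partial_y\bar u}\eta.$$

The term with $\nabla\eta$ thus cancels in (3.6), leaving

$$\mathcal L_a\mathcal U=\operatorname{div}\lambda+S_{\operatorname{div}\partial_y\bar u}\eta+S_{\partial_ya}\partial_y\mathcal U .$$

Apply Lemma 2.1 (i), placing $\eta$ in $L^\infty_y$ by (2.1) and the weight on its coefficient. ∎

### 3.2 Estimates on $\lambda$ and $\varphi$

At $y=0$ we have $\eta=0$ and $\partial_y\bar\theta=0$, so $\lambda=0$ and $\partial_y\varphi=0$ there. Both functions have the regularity required in Lemma 3.3.

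**Lemma 3.5.** $\|\mathcal L_a\lambda\|_{(1/4)}+\|\mathcal L_b\varphi\|_{(0)}\le2\|F\|_{(1/4)}+Cm\|\mathcal U\|_{(1/4)}+C\|\partial_y\mathcal U\|_{(0)}$.

*Proof.* By (3.2), (3.7) and (3.8),

$$
\mathcal L_a\lambda=F_u-[\mathcal L_a,S_{\partial_y\bar u}]\eta,\qquad
\mathcal L_b\varphi=F_\theta-[\mathcal L_b,S_{\partial_y\bar\theta}]\eta-S_{\partial_y\bar\theta}(\mathcal A-\mathcal B)\partial_y\mathcal U .
$$

The last term is at most $C\|\partial_y\mathcal U\|_{(0)}$ in $\|\cdot\|_{(0)}$. For a component $\omega$ of $\partial_y\bar U$,

$$
\begin{aligned}
[\mathcal L_a,S_\omega]\eta={}&S_{\partial_t\omega}\eta-\mathcal AS_{\partial_y^2\omega}\eta+\sum_j\big(S_{\bar u_j}S_{\partial_j\omega}\eta+[S_{\bar u_j},S_\omega]\partial_j\eta\big)\\
&-2\mathcal AS_{\partial_y\omega}\mathcal U-[\mathcal A,S_\omega]\partial_y\mathcal U .
\end{aligned}
$$

We estimate this in $\|\cdot\|_{(1/4)}$.

In the first line, use $\sup_y|\eta|_{\tau,1/4}\le C\|\mathcal U\|_{(1/4)}$ and put the weight on the factor containing $\omega$. We have $\|\partial_t\omega\|_{G^0_r}+\|\partial_y^2\omega\|_{G^0_r}\le m$, and the commutator recovers $\partial_j$ by Lemma 2.1 (ii). So the first line is at most $Cm\|\mathcal U\|_{(1/4)}$.

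In the second line, $\sup_y[\partial_y\omega]_r\le Cm$, and Lemma 2.1 (ii) bounds the last term by $C\|\partial_y\mathcal U\|_{(-3/4)}$. The commutator with $\mathcal L_b$ is treated identically. ∎

### 3.3 Estimate on $V$

*Proof of Proposition 3.2.* Let

$$
\begin{aligned}
\mathcal E&=\|\mathcal U\|_{(0)}^2+\|\varphi\|_{(1/4)}^2+\|\lambda\|_{(1/2)}^2,\\
\mathcal D^2&=\|\mathcal U\|_{(1/4)}^2+\|\varphi\|_{(1/2)}^2+\|\lambda\|_{(3/4)}^2,\\
\mathcal H^2&=\|\partial_y\mathcal U\|_{(0)}^2+\|\partial_y\varphi\|_{(1/4)}^2+\|\partial_y\lambda\|_{(1/2)}^2 .
\end{aligned}
$$

Apply Lemma 3.3 to $\mathcal U,\varphi,\lambda$ with $s=0,\frac14,\frac12$. By Lemmas 3.4 and 3.5,

$$\tfrac12\mathcal E'+(\gamma-C)m\mathcal D^2+\tfrac{c_0}4\mathcal H^2\le C\mathcal H\mathcal D+2\|F\|_{(1/4)}\mathcal D .$$

For large $\gamma$, Young's inequality gives

$$\mathcal E'+\gamma m\mathcal D^2+\tfrac{c_0}4\mathcal H^2\le C(\gamma m)^{-1}\|F\|_{(1/4)}^2.$$

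Also $\mathcal E(0)\le\|V(0)\|_{(1/2)}^2$, since $\mathcal U(0)=0$. Finally,

$$V=(\lambda,\varphi)+S_{\partial_y\bar U}\eta,\qquad \partial_yV=\partial_y(\lambda,\varphi)+S_{\partial_y\bar U}\mathcal U+S_{\partial_y^2\bar U}\eta .$$

Since $\|\bar U\|_{L^\infty_TG^2_r}\le R$, these identities give

$$\|V\|_{(0)}^2\le C\mathcal E,\qquad \|V\|_{(1/4)}\le C\mathcal D,\qquad \|\partial_yV\|_{(1/4)}\le C(\mathcal H+\mathcal D).$$

Integration in time proves (3.3). ∎

### 3.4 Estimates on the normal derivatives

**Proposition 3.6.** *Let $r<\delta$ and $T\le1$. Let $a=a(x,y)\ge c_0$ satisfy $\sup_y([a]_\delta+[\partial_ya]_\delta)\le M_1$, and put $\mathcal A_0=c_0+J(a-c_0)J$. For band-limited $f_0$ and $g$, consider*

$$\partial_tf-\mathcal A_0\partial_y^2f=g,\qquad f(0)=f_0 .$$

*Impose either the Neumann condition, with $\partial_yf_0|_{y=0}=0$, or the Dirichlet condition, with $f_0|_{y=0}=g|_{y=0}=0$. Then there is a unique band-limited solution, and*

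$$\|f\|_{X_r(T)}\le C_0\big(\|f_0\|_{G^2_r}+\|g\|_{L^2_TG^1_r}\big),\qquad C_0=C_0(M_1,c_0)\ge1 .$$

*In the Dirichlet case, $\partial_y^2f|_{y=0}=0$.*

*Proof.* Use case (F) with $\tau=r$ and $\rho=\delta$. Choose $K$ so that $\mathcal A_0$ satisfies (3.5), and write $\|\cdot\|=\|\cdot\|_{r,0}$. In the Dirichlet case, the trace of the equation gives $\mathcal A_0\partial_y^2f=0$ at $y=0$, so $\partial_y^2f=0$ there. In both cases, therefore, one of $\partial_yf$ and $\partial_y^2f$ vanishes at $y=0$.

Differentiate the equation in $y$ and pair it with $-\partial_y(\langle y\rangle^{2\ell}\partial_y^2f)$. Also pair the equation itself with $\langle y\rangle^{2\ell}f$. We obtain

$$\frac d{dt}\big(\|f\|^2+\|\partial_y^2f\|^2\big)+\frac{c_0}2\|\partial_y^3f\|^2\le C\big(\|f\|^2+\|\partial_y^2f\|^2+\|g\|^2+\|\partial_yg\|^2\big).$$

Gronwall's lemma, interpolation for $\partial_yf$, and the equation for $\partial_tf$ give the estimate.

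The estimate is uniform for the operators $c_0+\vartheta J(a-c_0)J$ with $0\le\vartheta\le1$. At $\vartheta=0$ the problem is solved by even or odd reflection. The method of continuity gives existence. ∎

## 4 Proof of the well-posedness result

We may assume $r>\delta/2$. Fix $r<r_1<\bar\tau<\delta$, so that case (P) holds with some $\rho<r$. Choose a compact interval $\mathcal I\subset(-\theta^E,\infty)$, depending only on $M$ and $\underline\Theta$, which contains 0 and the $\underline\Theta/2$-neighbourhood of the range of $\theta_0$. Let $c_0>0$ be the minimum of $\Theta\mu$ and $\Theta\kappa$ over $\theta\in\mathcal I$.

Write $\bar U=JU$ and $\bar w=Jw$. We approximate (1.7) by

$$
\partial_tU-c_0\partial_y^2U=J\big[(A(\bar\theta)-c_0)\partial_y^2\bar U-\bar u\cdot\nabla\bar U-\bar w\partial_y\bar U+Q(\bar U)\big],\qquad U(0)=JU_0. \tag{4.1}
$$

We look for real band-limited solutions with $u=\partial_y^2u=\partial_y\theta=0$ at $y=0$. Let $C_0$ be the constant of Proposition 3.6 for the entries of $A(\theta_0)$. By Lemma 2.2, it depends only on $M$ and $\underline\Theta$. Set $R=8C_0M$.

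**Theorem 4.1 (A priori estimate).** *There are $T,n_0>0$ such that, for $n\ge n_0$ and $T'\le T$, any such solution with $\|U\|_{X_r(T')}\le R$ satisfies $\|U\|_{X_r(T')}\le R/2$.*

*Proof.* We have

$$\sup_t\|\bar\theta(t)-\theta_0\|_{G^1_r}\le\epsilon_1:=Me^{-(\delta-r)\sqrt n}+RT^{1/2}. \tag{4.2}$$

For small $\epsilon_1$, it follows that $\bar\theta\in\mathcal I$ and $\theta^E+\bar\theta\ge\underline\Theta/2$. Then Assumption 3.1 holds, with $C(R)$ in place of $R$, where $a$ and $b$ are the entries of $A(\bar\theta)$.

(1) *Tangential estimate.* In case (P), $V=U$ solves (3.2) with

$$F=J\big[Q(\bar U)-T'_{\nabla\bar U}\bar u-T'_{\bar w}\partial_y\bar U+T'_{\partial_y^2\bar U}(A(\bar\theta)-A(0))\big].$$

By (2.1),

$$\sup_y\big([\nabla\bar U]_\rho+[\partial_y\bar U]_\rho+[\bar w]_\rho\big)\le CR,\qquad \sup_y[\partial_y^2\bar U]_\rho\le Cm.$$

So the three terms with $T'$ obey (3.4), by Lemmas 2.1 (i) and 2.2.

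For any analytic coefficient $q$ occurring in $Q$, (2.5) and Lemma 2.2 give, at each $(t,y)$,

$$|q(\bar\theta)\partial_y\bar U_i\,\partial_y\bar U_j|_{\tau,1/4}\le C(R)\big(|\partial_yU|_{\tau,1/4}+|U|_{\tau,1/4}\big).$$

Integrating in $y$, we get

$$\sup_y|I|_{\tau,1/4}\le C(R)\big(\|\partial_yU\|_{(1/4)}+\|U\|_{(1/4)}\big),\qquad \sup_y[I]_\rho\le C(R).$$

By (2.5), the term $I\partial_y\bar U$ obeys (3.4) as well.

Thus (3.4) holds with $C_1=C(R)$. Choose $\gamma=\gamma(R)$ to absorb $F$ in (3.3), and then $T$ so small that $\tau\ge r_1$. We obtain $\|U\|_{L^\infty G^0_{r_1}}\le C(R)$. Interpolating in $y$ at each frequency,

$$\|\nabla U\|_{G^1_r}\le C\big(\|U\|_{G^2_r}+\|U\|_{G^0_{r_1}}\big)\le C(R).$$

(2) *Normal estimate.* Rewrite (4.1) as

$$
\begin{gathered}
\partial_tU-\big(c_0+J(A(\theta_0)-c_0)J\big)\partial_y^2U=J\mathcal N,\\
\mathcal N=(A(\bar\theta)-A(\theta_0))\partial_y^2\bar U-\bar u\cdot\nabla\bar U-\bar w\partial_y\bar U+Q(\bar U).
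\end{gathered}\tag{4.3}
$$

The velocity components of $\mathcal N$ vanish at $y=0$. By (4.2), the first term of $\mathcal N$ is at most $C(R)\epsilon_1$ in $L^2G^1_r$. By step (1), the algebra property and (2.1), the other terms are at most $C(R)$ in $L^\infty G^1_r$.

Proposition 3.6, applied to the velocity and to the temperature, gives

$$\|U\|_{X_r(T')}\le2C_0\big(M+C(R)(\epsilon_1+T^{1/2})\big).$$

This is at most $R/2$ for small $T$ and large $n$. ∎

*Proof of Theorem 1.1.* (1) *Approximate solutions.* Suppose that (4.1) has been solved up to a time $t_0\in[0,T)$, with norm at most $R/2$. On $[t_0,t_0+h]$, consider the band-limited functions that have the given value at $t_0$, satisfy the boundary conditions, and have $X_r$-norm at most $2C_0R$. Map each of them to the solution of the linear problem (4.3) with the corresponding source $J\mathcal N$.

On this set, $\|\bar\theta-\theta_0\|_{G^1_r}\le\epsilon_1+2C_0Rh^{1/2}$. Two elements differ in $L^\infty G^1_r$ by at most $h^{1/2}$ times their distance in $X_r$. Hence the size of $\mathcal N$ in $L^2G^1_r$, and its Lipschitz constant, are at most

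$$C(R)\epsilon_1+C(R,n)h^{1/2}.$$

After decreasing $T$ and increasing $n_0$, the map is a contraction of the set for some $h=h(R,n)$. The norm $\|U\|_{X_r(t)}$ is continuous in $t$. So Theorem 4.1 yields solutions $U_n$ on $[0,T]$ that are bounded by $R$ in $X_r(T)$.

(2) *Existence.* By the Aubin–Lions lemma, a subsequence converges to some $U$, weakly in $X_r(T)$ and strongly in $C([0,T];H^1_{\rm loc})$ up to the boundary. The functions $JU_n$ have the same limit. The nonlocal terms involve only integrals over $[0,y]$, so we can pass to the limit in (4.1). Thus $U$ solves (1.7), with the required initial and boundary values and $\Theta\ge\underline\Theta/2$. Setting $v=w+\kappa\partial_y\theta+I$ gives (1.1).

(3) *Stability and uniqueness.* Let $U_1,U_2\in X_{r'}(T)$ be solutions with $\inf\Theta>0$. Put $V=U_1-U_2$, and let $\bar U,\bar w,\bar A$ be the averages of the corresponding quantities. Then

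$$
\begin{gathered}
\partial_tV+\bar u\cdot\nabla V-\bar A\partial_y^2V-\partial_y\bar U\int_0^y\operatorname{div}V_u=F,\\
F=Q(U_1)-Q(U_2)-V_u\cdot\nabla\bar U-\bar w\partial_yV+(A(\theta_1)-A(\theta_2))\partial_y^2\bar U .
\end{gathered}
$$

Use case (F) with any $\bar\tau<\rho<r'$, and with $r'$ in place of $r$. The function $JV$ solves (3.2) with a source that tends to $F$ in $L^2_TG^0_\rho$ as $n\to\infty$. Hence (3.3) holds for $V$.

Each term of $F$ is $V$ or $\partial_yV$, multiplied by coefficients controlled at radius $\rho$ and possibly integrated once in $y$. Only the coefficient $\partial_y^2\bar U$ costs a factor $m$, and it multiplies $V_\theta$. So (3.4) follows from Lemma 2.1 (i) and (2.1).

This proves the Lipschitz estimate from radius $r'$ to any smaller radius. It holds for a time that depends only on the radii, the norms and the lower bound of $\Theta$. Iteration gives uniqueness. To obtain (1.4), apply the existence part at a radius $r'\in(r,\delta)$ and decrease $T$. ∎

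## 5 Proof of the optimality result

### 5.1 The linearized problem

Let $\mathbb X=\mathbb T$. We use the Howarth–Dorodnitsyn variable $z=\int_0^y\Theta^{-1}dy'$; see [9]. By (1.1), $\Theta^{-1}$ solves the continuity equation. Consequently the material derivative of $z$ equals $-\int_0^z\partial_xu\,dz'$, where $\partial_x$ is taken at fixed $z$. With $\alpha=\mu/\Theta$ and $\beta=\kappa/\Theta$, the system becomes

$$
\partial_tU+u\partial_xU-\partial_zU\int_0^z\partial_xu=\big(\partial_z(\alpha\partial_zu),\ \ \partial_z(\beta\partial_z\theta)+\alpha(\partial_zu)^2\big). \tag{5.1}
$$

When $\theta_0=0$, the change of variables at $t=0$ is a dilation. It preserves the hypothesis on $\bar u_0$, and we keep the same letters.

The shear flow $\bar U(t,z)$ solves a one-dimensional quasilinear parabolic system with diagonal principal part. By standard local theory it is smooth and Schwartz in $z$ for a short time, with $\bar u$ odd and $\bar\theta$ even. By uniqueness it is the solution given by Theorem 1.1. Since $\bar\theta(0)=0$, we have $\partial_z\bar\theta=O(t)$ uniformly in $z$.

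From now on primes denote $\partial_z$, and $\alpha,\beta,\alpha_\theta$ are evaluated at $\bar\theta$. The mode $e^{ikx}$ of the linearization of (5.1) satisfies

$$
\begin{gathered}
(\partial_t+ik\bar u-\mathcal M)V=ik\bar U'\int_0^zV_u,\qquad (V_u,V_\theta')|_{z=0}=0,\\
\mathcal MV=\big((\alpha V_u'+\alpha_\theta\bar u'V_\theta)',\ \ (\beta V_\theta)''+2\alpha\bar u'V_u'+\alpha_\theta(\bar u')^2V_\theta\big).
\end{gathered}\tag{5.2}
$$

For fixed $k$ the nonlocal term is bounded on $L^2$. So (5.2) has a unique solution in $L^\infty_tL^2\cap L^2_tH^1$. For data in $C_c^\infty(0,\infty)$, this solution lies in $L^2_tH^2\cap H^1_tL^2$.

**Proposition 5.1.** *There are $T_0,c,k_0$ and $\psi_k$ as in Theorem 1.2 such that the solution of (5.2) with data $(\psi_k,0)$ satisfies*

$$\sup_{t\le T}\|V_u(t)\|_{L^2}\ge ck^{-2}e^{cT\sqrt k}\qquad(k\ge k_0,\ 0<T\le T_0).$$

As in §3.1, define $\eta=\int_0^z\mathcal U$ by

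$$\partial_t\eta+ik\bar u\eta-\alpha\eta''=ik\int_0^zV_u,\qquad \eta|_{t=0}=0,\quad\eta|_{z=0}=0, \tag{5.3}$$

and put $(\lambda,\varphi)=V-\bar U'\eta$. Differentiating the shear flow equation gives $\partial_t\bar U'=\mathcal M\bar U'$. Direct differentiation gives

$$\mathcal M(\bar U'\eta)=\eta\,\mathcal M\bar U'+2\,\partial_t\bar U\,\mathcal U+(\alpha\bar u',\ \beta\bar\theta')\,\mathcal U'.$$

We obtain the exact local system

$$
\begin{aligned}
(\partial_t+ik\bar u)\mathcal U-(\alpha\mathcal U')'&=ik\lambda,\\
(\partial_t+ik\bar u-\mathcal M)(\lambda,\varphi)&=2\,\partial_t\bar U\,\mathcal U+\big(0,\ (\beta-\alpha)\bar\theta'\mathcal U'\big),
\end{aligned}
$$

with $\mathcal U'=\lambda=\varphi'=0$ at $z=0$.

Put $\hbar=k^{-1/4}$ and rescale:

$$s=t/\hbar^2,\qquad \zeta=z/\hbar,\qquad (f,g,h)=(\hbar^2\mathcal U,\ \lambda,\ \hbar\varphi).$$

With $\mathcal T=\partial_s+i\hbar^{-2}\bar u$, the system reads

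$$
\left\{\begin{aligned}
&\mathcal Tf-\partial_\zeta(\alpha\partial_\zeta f)=ig,\\
&\mathcal Tg-\partial_\zeta(\alpha\partial_\zeta g+\alpha_\theta\bar u'h)=2(\partial_t\bar u)f,\\
&\mathcal Th-\partial_\zeta(\beta\partial_\zeta h)=O(t+\hbar)\big(|f|+|h|+|\partial_\zeta(f,g,h)|\big).
\end{aligned}\right.\tag{5.4}
$$

### 5.2 An invariant cone

Let $z_*(t)$ be the smooth curve of critical points of $\bar u(t,\cdot)$ issuing from that of $\bar u_0$. Write $\bar u_0''(z_*(0))=-2b_*<0$, and let $\alpha_0$ be the value of $\alpha$ at $\theta=0$. Set

$$\nu=\sqrt{\alpha_0b_*}\,e^{-i\pi/4},\qquad\nu_1=\operatorname{Re}\nu>0,\qquad e_0(\zeta)=e^{-\nu\zeta^2/(2\alpha_0)},$$

$$p=\int(ig+2\nu f)\,e_0\big(\zeta-z_*(t)/\hbar\big)\,d\zeta .$$

In this subsection $\|\cdot\|$ is the norm of $L^2(d\zeta)$.

**Lemma 5.2.** *There are $\vartheta,L,z_1,c,C>0$ such that, for small $t$ and $\hbar$, the energy $\mathcal E=\vartheta^2\|f\|^2+\|g\|^2+L\|h\|^2$ satisfies*

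$$\frac{d\mathcal E}{ds}+c\|\partial_\zeta(f,g,h)\|^2\le\nu_1\mathcal E+C\int_{\{z\le z_1\}}|f|^2d\zeta. \tag{5.5}$$

*Proof.* Take $\vartheta=\nu_1/10$. Take $z_1>z_*(0)+1$ such that $|\partial_t\bar u|\le\vartheta^2$ for $z\ge z_1$. Pair the equations (5.4) with $\vartheta^2f$, $g$ and $Lh$, and take real parts. The potential $i\hbar^{-2}\bar u$ drops out.

The first equation contributes $\vartheta^2\|f\|\|g\|\le\vartheta\mathcal E/2$. The term with $\partial_t\bar u$ contributes at most $2\vartheta\mathcal E+C\int_{z\le z_1}|f|^2$. The term with $\bar u'h$ costs half the dissipation of $g$, plus $C\|h\|^2$, which is at most $\vartheta\mathcal E$ for large $L$. With $L$ now fixed, the right side of the third equation is absorbed when $t+\hbar$ is small. ∎

**Lemma 5.3.** *There are $s_*,B_0>0$ with the following property. For each $B\ge B_0$ there are $T_0,k_0$ such that, if $k\ge k_0$, $t_0\le T_0$ and $t_1=t_0+s_*\hbar^2$, every solution of (5.4) satisfies*

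$$\mathcal E(t_0)\le B|p(t_0)|^2\quad\Longrightarrow\quad \mathcal E(t_1)\le B|p(t_1)|^2\ \text{ and }\ |p(t_1)|\ge2|p(t_0)| .$$

We need the following estimate, which is proved in Appendix A.

**Lemma 5.4.** *Let $\mathcal J$ be a bounded interval of length at least 1. Let $P\in C^1(\overline{\mathcal J})$ be real, with $|\partial_\zeta P|\ge N\ge1$. If $\partial_sf+iPf=q_0+\partial_\zeta q_1$ on $\mathbb R\times\mathcal J$, then*

$$\|f\|_{L^2}^2\le CN^{-1/3}\big(\|f\|_{L^2_sH^1_\zeta}^2+\|q_0\|_{L^2}^2+\|q_1\|_{L^2}^2\big),$$

*with an absolute constant $C$.*

*Proof of Lemma 5.3.* The values of $s_*$ and $B_0$ are fixed in step (4). Suppose that the conclusion fails for some $B\ge B_0$. Then it fails along sequences $\hbar_n\to0$ and $t_0=t_n\to0$. If $p(t_n)=0$, the solution vanishes by (5.5). So we may normalize $|p(t_n)|=1$ and $\mathcal E(t_n)\le B$.

(1) *The limit system.* Put $z_n=z_*(t_n)$, and centre the variables by $t=t_n+\hbar_n^2s$ and $z=z_n+\hbar_n\zeta$. Multiply the solution by $\exp\big(ik_n\int_{t_n}^t\bar u(t',z_n)dt'\big)$, which changes neither $\mathcal E$ nor $|p|$. Then $\mathcal T$ becomes $\partial_s+iP_n+ir_n$, where

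$$P_n(\zeta)=\hbar_n^{-2}\big(\bar u(t_n,z)-\bar u(t_n,z_n)\big),\qquad |r_n|\le Cs_*\min\{1,\hbar_n|\zeta|\}.$$

Locally uniformly, we have

$$P_n\to-b_*\zeta^2,\qquad\alpha\to\alpha_0,\qquad\bar u'\to0,\qquad\partial_t\bar u\to-2\alpha_0b_* .$$

By (5.5), the solutions are bounded in $L^\infty_sL^2\cap L^2_sH^1$ for $0\le s\le s_*$. Their time derivatives are bounded in $L^2_sH^{-1}_{\rm loc}$. Along a subsequence, $(f_n,g_n)$ converges to some $(f,g)$, strongly in $L^2_sL^2_{\rm loc}$ and, after extension by zero, weakly in $L^2(\mathbb R)$ for each $s$. The functions $f_\pm=ig\pm2\nu f$ solve

$$\partial_sf_\pm+Hf_\pm=\pm2\nu f_\pm,\qquad H=-\alpha_0\partial_\zeta^2-ib_*\zeta^2,\qquad\zeta\in\mathbb R. \tag{5.6}$$

Since $He_0=\nu e_0$, the function $p_\infty(s)=\int f_+e_0\,d\zeta$ equals $e^{\nu s}p_\infty(0)$. The centre $z_*(t)/\hbar_n$ moves by only $O(\hbar_n)$ during the interval. Hence $|p_\infty(0)|=1$ and

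$$|p_n(s_*)|\to e^{\nu_1s_*}. \tag{5.7}$$

(2) *A bound for the limit.* The potential in $H$ is purely imaginary. An energy estimate with a cutoff in $\zeta$ therefore shows that (5.6) has at most one solution in $L^\infty_sL^2\cap L^2_sH^1$ with given data. This solution is given by the contraction semigroup $e^{-sH}$. By Mehler's formula (see [8]), its kernel is

$$\Big(\frac{\nu}{2\pi\alpha_0\sinh2\nu s}\Big)^{1/2}\exp\Big(-\frac{\nu}{2\alpha_0}\,\frac{(\zeta^2+\tilde\zeta^2)\cosh2\nu s-2\zeta\tilde\zeta}{\sinh2\nu s}\Big).$$

As $s\to\infty$, this equals $(\nu/\pi\alpha_0)^{1/2}e^{-\nu s}e_0(\zeta)e_0(\tilde\zeta)+O(e^{-3\nu_1s})$ in $L^2(\mathbb R^2)$. Thus

$$\|e^{-sH}q\|\le Ce^{-\nu_1s}\Big|\int qe_0\Big|+Ce^{-3\nu_1s}\|q\|\qquad(s\ge0).$$

Applying this to $f_+$, and the contraction property to $f_-$, we get

$$\|f(s)\|^2\le C(e^{2\nu_1s}+B), \tag{5.8}$$

with $C$ independent of $B$ and $s_*$.

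(3) *No mass escapes inside $\{z\le z_1\}$.* The critical point is unique and non-degenerate. So $|\bar u'(t_n,z)|\ge c|z-z_n|$ on $[0,z_1]$ for large $n$, which means $|\partial_\zeta P_n|\ge c|\zeta|$ there.

The first equation of (5.4) has the form required in Lemma 5.4, with $q_0=ig_n-ir_nf_n$ and $q_1=\alpha\partial_\zeta f_n$. Both are bounded in $L^2$. Multiply $f_n$ by a cutoff in $C_c^\infty(0,s_*)$, and apply the lemma on the two components of $\{0<z<z_1,\ |\zeta|>N\}$. The short time intervals removed by the cutoff are controlled by the bound in $L^\infty_sL^2$. It follows that

$$\lim_{N\to\infty}\limsup_{n\to\infty}\int_0^{s_*}\!\!\int_{\{z\le z_1,\ |\zeta|>N\}}|f_n|^2\,d\zeta\,ds=0. \tag{5.9}$$

(4) *Conclusion.* Integrate (5.5), and use (5.9), the local strong convergence and (5.8). This gives

$$\limsup_n\mathcal E_n(s_*)\le Be^{\nu_1s_*}+C\int_0^{s_*}e^{\nu_1(s_*-s)}\|f(s)\|^2ds\le C_2\big(e^{2\nu_1s_*}+Be^{\nu_1s_*}\big),$$

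where $C_2$ is independent of $B$ and $s_*$. Fix $B_0=4C_2$, and fix $s_*$ with $e^{\nu_1s_*}\ge\max\{4C_2,3\}$. The right side is then at most $\frac12Be^{2\nu_1s_*}$. By (5.7), both conclusions of the lemma hold for large $n$, which is a contradiction. ∎

*Proof of Proposition 5.1.* Choose a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi e_0\ne0$, and put $\psi_k(z)=\psi((z-z_*(0))/\hbar)$. At $t=0$ we have $f=h=0$ and $g=\psi_k$. So $\mathcal E(0)$ and $p(0)\ne0$ do not depend on $k$, once $k$ is large.

Fix $B\ge B_0$ with $\mathcal E(0)\le B|p(0)|^2$. Iterating Lemma 5.3 gives

$$|p(js_*k^{-1/2})|\ge2^j|p(0)|\qquad\text{whenever }js_*k^{-1/2}\le T_0 .$$

It remains to bound $p$ by $V_u$. Pair (5.3) with $\langle z\rangle^{-2}\eta$ and use Hardy's inequality. This gives

$$\|\langle z\rangle^{-1}\eta(t)\|_{L^2}\le Ck\sup_{t'\le t}\|V_u(t')\|_{L^2}.$$

In the definition of $p$, substitute $g=V_u-\bar u'\eta$ and $f=\hbar^2\eta'$, and integrate the latter term by parts. We obtain

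$$|p(t)|\le C\hbar^{-1/2}\big(\|V_u\|_{L^2}+\|\langle z\rangle^{-1}\eta\|_{L^2}\big)\le Ck^2\sup_{t'\le t}\|V_u(t')\|_{L^2}.$$

Taking $j=\lfloor T\sqrt k/s_*\rfloor$ completes the proof. ∎

### 5.3 Proofs of Theorem 1.2 and Corollary 1.3

*Proof of Theorem 1.2.* Apply Theorem 1.1 with $\delta=1$ and $r=\frac12$. For each $k$ and all sufficiently small $\varepsilon$, the solution $U^{k,\varepsilon}$ exists for a time independent of $k$. We decrease $T_0$ below this time. By (1.4),

$$U^{k,\varepsilon}-\bar U=O_k(\varepsilon)\quad\text{in }L^\infty G^0_r\cap L^2G^1_r.$$

Express each of the two solutions in its own variable $z$, and let $\varepsilon V^\varepsilon$ be their difference. Both variables are comparable to $y$, and they differ by at most $C\|\theta^{k,\varepsilon}-\bar\theta\|_{L^1_y}$. Since $\bar U$ is Schwartz, the mean value theorem gives

$$\varepsilon\|\langle z\rangle^\ell V^\varepsilon(t)\|_{L^2}\le C\|U^{k,\varepsilon}(t)-\bar U(t)\|_{G^0_0}, \tag{5.10}$$

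with $C$ independent of $k$ and $\varepsilon$.

We have $\partial_z=\Theta\partial_y$ and $\partial_x|_z=\partial_x|_y-(\partial_xz)\partial_z$. The same argument therefore shows that, for fixed $k$, $\partial_xV^\varepsilon$ is bounded in $L^\infty_tL^2$ and $\partial_zV^\varepsilon$ is bounded in $L^2_tL^2$. Hence the nonlinear remainders in the weak form of the equation for $V^\varepsilon$ are $O_k(\varepsilon)$.

Every weak limit of $V^\varepsilon$ thus solves the linearization of (5.1). Its $k$-th Fourier coefficient is the solution of (5.2) with data $(\psi_k/2,0)$. Weak lower semicontinuity, (5.10) and Proposition 5.1 give (1.5).

Finally, the Gevrey-$\sigma$ norm of the initial perturbation is at most $C\varepsilon k^{j/4}e^{\delta k^{1/\sigma}}$. For $\sigma>2$, letting $\varepsilon\to0$ and then $k\to\infty$ rules out the stated estimate. ∎

*Proof of Corollary 1.3.* Take $\theta^E=1$ and $\mu=\kappa=\Theta$, so that $\alpha=1$. Then $\bar u(t,z)$ solves the heat equation. The first equation of (5.2) does not involve $V_\theta$, and it is the $k$-th mode of (1.6). As in [2], we superpose modes, and take the datum

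$$\sum_{k\ge\max\{k_0,2\}}e^{-\sqrt k/\log k}\,\psi_k(y)\cos kx .$$

It is smooth, compactly supported, and belongs to every Gevrey class of order $\sigma>2$ in $x$.

Suppose that a solution exists on $[0,T]$, where we may assume $T\le T_0$. By uniqueness for each mode and Proposition 5.1, its $k$-th Fourier coefficient has $L^\infty_TL^2$-norm at least

$$\tfrac12ck^{-2}e^{cT\sqrt k-\sqrt k/\log k}.$$

This is unbounded in $k$, which contradicts $u\in L^\infty_TL^2$. ∎

## A Proof of Lemma 5.4

We use a sign multiplier of the kind employed in resolvent estimates for enhanced dissipation; see [18]. The Fourier transform in $s$, with dual variable $\varsigma$, gives

$$i(\varsigma+P)\hat f=\hat q_0+\partial_\zeta\hat q_1 .$$

Fix $\varsigma$, and let $\zeta_0$ minimize $|\varsigma+P|$ on $\overline{\mathcal J}$. Since $P$ is monotone, $|\varsigma+P|\ge N|\zeta-\zeta_0|$. Put

$$\chi_1=\operatorname{sgn}(\varsigma+P)\,\min\big\{1,\ N^{1/3}\operatorname{dist}(\zeta,\partial\mathcal J\cup\{\zeta_0\})\big\}.$$

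This function has Lipschitz constant $N^{1/3}$ and vanishes on $\partial\mathcal J$. Where $|\chi_1|=1$, we have $|\varsigma+P|\ge N^{2/3}$. Pairing the equation with $\chi_1\hat f$ gives

$$N^{2/3}\int_{\{|\chi_1|=1\}}|\hat f|^2\le CN^{1/3}\big(\|\hat q_0\|_{L^2}+\|\hat q_1\|_{L^2}\big)\|\hat f\|_{H^1}.$$

The rest of $\mathcal J$ has measure at most $4N^{-1/3}$, and $\|\hat f\|_{L^\infty}\le C\|\hat f\|_{H^1}$. Add the two contributions and integrate in $\varsigma$. Plancherel's theorem gives the lemma. ∎
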